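\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\m}{\mathsf m}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ba}{\backslash}
\newcommand{\T}{\operatorname{T}}

\begin{document}

\title[Sharp shrinking target laws]{Sharp shrinking target laws for the geodesic flow on geometrically finite hyperbolic manifolds}
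\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{B_t\}$ be a family of shrinking targets for the geodesic flow on a geometrically finite hyperbolic manifold. Under mild regularity hypotheses, we give necessary and sufficient conditions for a typical geodesic to hit $B_t$ before time $t$, and for it to spend the expected order of time there, both along a sequence and for all large $t$. This closes the logarithmic gaps in the theorems of Kelmer and Oh. Nothing is assumed about short returns. The criteria apply to cusp neighborhoods, where we make them explicit, to tubular neighborhoods of closed geodesics, and to metric balls.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM=\G\ba\bH^n$, where $\G$ is a torsion-free, Zariski dense, geometrically finite subgroup of $G=\operatorname{SO}(n,1)^\circ$ with critical exponent $\delta$. Sullivan's logarithm law \cite{Sul}, extended to infinite volume in \cite{SV}, tells how deep a typical geodesic goes into the cusps by time $t$. Kelmer and Oh \cite{KO} replaced cusp neighborhoods by general shrinking targets. Their sufficient conditions for hitting the targets differ from the necessary ones by logarithmic factors, and in the remark following \cite[Theorem 1.3]{KO} they raised the problem of finding exact conditions. The purpose of this paper is to find them.

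We work on the frame bundle $X=\G\ba G$, with the frame flow $x\mapsto xa_s$ and the Bowen--Margulis--Sullivan probability measure $\m$. Subsets of $\T^1(\cM)$ are identified with their preimages in $X$, so the geodesic flow is included. A \emph{family of shrinking targets} is a decreasing family of measurable sets $B_t\subset X$, $t\ge1$, with $0<\m(B_t)\to0$. Put
$$\tau_B(x)=\inf\{s>0:xa_s\in B\},\qquad \tilde B=\bigcup_{|s|<1/2}Ba_s,\qquad S_t(I)(x)=\frac{\ell\{s\in I:xa_s\in B_t\}}{t\,\m(B_t)},$$
where $I$ is an interval and $\ell$ is Lebesgue measure. The questions are the following.
\begin{enumerate}
\item When is $\tau_{B_t}(x)<t$ for an unbounded set of $t$, or for all large $t$?
\item When is $S_t(0,t)\asymp1$ along a sequence $t_j\to\infty$, or as $t\to\infty$?
\end{enumerate}
Here $S_t(0,t)\asymp 1$ means that the lower limit is positive and the upper limit is finite.

As in \cite{KO}, the family is \emph{inner regular} if there are functions $0\le\Psi_t\le 1_{B_t}$ with $\m(\Psi_t)\gg\m(B_t)$ and Lipschitz constant $O(\m(B_t)^{-\alpha})$ for some $\alpha$. It is \emph{outer regular} if the same holds with $1_{B_t}\le\Psi_t\le1$ and $\m(\Psi_t)\ll\m(B_t)$, and \emph{regular} if it is both. (The definition in \cite{KO} uses a Sobolev norm and implies this one.) Let $\partial_rB$ be the set of points at distance less than $r$ from both $B$ and $X\setminus B$. We say that the family has \emph{thin boundary} if, for some $\alpha>0$,
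$$\m(\partial_{r_t}B_t)\ll\frac{\m(B_t)}{|\log\m(B_t)|^2},\qquad\text{where } r_t=\exp(-|\log\m(B_t)|^\alpha).$$
Whenever one of these conditions is imposed on $\{\tilde B_t\}$, it is understood that $\m(\tilde B_t)\to0$. We will check that the three families of examples in \cite{KO}, and their thickenings, have thin boundary.

\subsection{Shrinking rate threshold}
Visits to a target may come in clusters, so the measure of $\tilde B_t$ does not decide the first question. The right quantity comes from thickening by $\sqrt t$ instead of by $1$. Define the \emph{hitting rate}
$$\lambda_t=\frac1{\sqrt t}\;\m\Big(\bigcup_{0<s<\sqrt t}B_ta_{-s}\Big).$$

\begin{thm}\label{A}
Suppose that $\{\tilde B_t\}$ is inner regular and has thin boundary.
\begin{enumerate}
\item The set of $x$ such that $\tau_{B_t}(x)<t$ for an unbounded set of $t$ has full measure if $\int_1^\infty\lambda_t\,dt=\infty$, and is null otherwise.
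\item The set of $x$ such that $\tau_{B_t}(x)<t$ for all large $t$ has full measure if
$$\int_1^\infty\lambda_t\,dt=\infty\quad\text{and}\quad\int_1^\infty\lambda_te^{-t\lambda_t}\,dt<\infty,$$
and is null otherwise.
\end{enumerate}
\end{thm}

\begin{rem}
Points as in (2) are called eventually always hitting \cite{Kel}. For independent random variables, (2) is the Robbins--Siegmund criterion, proved in full by Klass \cite{Kl}. In dynamics, nearly sharp results for Bernoulli shifts and the Gauss map are in \cite{KKR}. Holland, Kirsebom, Kunde and Persson \cite{HKKP} proved an exact dichotomy for balls and a class of interval maps, assuming a bound on short returns and monotonicity of $k\mu(B_k)$. They also have results at periodic points and partial results for hyperbolic systems. Theorem \ref{A} makes neither assumption.
\end{rem}

\subsection{Quantitative estimates}
The second question is also decided by orbit segments of length $\sqrt t$. Let
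$$\phi_t(y)=\sqrt t\;\m\{S_t(0,\sqrt t)>y\},\qquad\text{so that}\quad\int_0^\infty\phi_t(y)\,dy=1.$$
For $q\ge2$ put $R_t(q)=R_t^-(q)+R_t^+(q)$, where
$$R_t^-(q)=\inf_{y>0}\exp\Big(\frac1y\Big(\frac1q-\int_0^y\phi_t(v)\,dv\Big)\Big),\qquad R_t^+(q)=\sup_{k\in\N}\Big(\frac{\phi_t(q/k)}k\Big)^k.$$

\begin{thm}\label{B}
Suppose that $\{B_t\}$ has thin boundary and $\m(B_{2t})\asymp\m(B_t)$.
\begin{enumerate}
\item There is a sequence $t_j\to\infty$ such that $S_{t_j}(0,t_j)\asymp1$ almost everywhere if and only if $\liminf_{t\to\infty}R_t(q)=0$ for some $q$.
\item We have $S_t(0,t)\asymp1$ almost everywhere if $\int_1^\infty R_t(q)\,dt/t<\infty$ for some $q$, and almost nowhere otherwise.
\end{enumerate}
\end{thm}

\subsection{Logarithm laws and conditions on the measure}
Under the hypotheses of \cite{KO} alone, we obtain the following.

\begin{thm}\label{C}
Write $b_t=\m(\tilde B_t)$. In \textup{(1)--(3)} assume that $\{\tilde B_t\}$ is inner regular. In \textup{(4)} assume that $\{B_t\}$ is regular and $\m(B_{2t})\asymp\m(B_t)$. There is $c>0$, depending only on $\G$ and the regularity constants, such that for $\m$-a.e.\ $x$:
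\begin{enumerate}
\item $c\,\tau_{B_t}(x)\le b_t^{-1}|\log b_t|\log|\log b_t|$ for all large $t$;
\item if $\int_2^\infty b_t\,dt/\log t=\infty$, then $\tau_{B_t}(x)<t$ for an unbounded set of $t$;
\item if $\sum_j\exp(-c2^jb_{2^j}/j)<\infty$, then $\tau_{B_t}(x)<t$ for all large $t$;
\item if $\sum_j\exp(-c2^j\m(B_{2^j})/j)<\infty$, then $S_t(0,t)(x)\asymp1$.
\end{enumerate}
\end{thm}

Thus measure $1/(t\log\log t)$ suffices in (2), and measure $C\log t\log\log t/t$ with $C$ large suffices in (3) and (4). The corresponding hypotheses in \cite{KO} already fail at $\log t/t$ and $(\log t)^2/t$ respectively; compare also \cite{GP}. In \S\ref{s:opt} we show that these improvements are optimal. We also show that Theorem \ref{A}(2) is false for regular families if thin boundary is not assumed.

\subsection{Cusp excursion}
Fix a horoball neighborhood of a cusp of rank $\kappa$, and let $\fh_u\subset X$ consist of the frames based at depth greater than $u$ in it. Put
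$$\beta=2\delta-\kappa,\qquad\omega=\int_0^\infty\cosh(v/2)^{-\beta}dv,\qquad c_\fh=\omega^{-1}\lim_{u\to\infty}e^{\beta u}\m(\fh_u).$$
We will see that the limit exists and is positive.

\begin{thm}\label{D}
Let $B_t=\fh_{u(t)}$, where $u(t)$ is nondecreasing and unbounded, and put $E(t)=c_\fh\,t\,e^{-\beta u(t)}$.
\begin{enumerate}
\item Almost every $x$ has $\tau_{B_t}(x)<t$ for all large $t$ if and only if $\int_1^\infty E(t)\,dt/t=\infty$ and $\int_1^\infty E(t)e^{-E(t)}dt/t<\infty$. In particular,
\begin{equation}\label{lil}
\limsup_{u\to\infty}\frac{\tau_{\fh_u}(x)}{e^{\beta u}\log u}=\frac1{c_\fh}\quad\text{for $\m$-a.e.\ }x.
\end{equation}
\item Suppose that $u(2t)-u(t)$ is bounded. Then $S_t(0,t)\asymp1$ a.e.\ along some fixed sequence if and only if $E$ is unbounded. The same holds as $t\to\infty$ if and only if $\int_1^\infty e^{-\theta E(t)}dt/t<\infty$ for some $\theta<1$.
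\end{enumerate}
\end{thm}

For example, let $E(t)=\log\log t+b\log\log\log t$. Then typical points are eventually always hitting exactly when $b>2$, while $S_t(0,t)\asymp1$ fails as $t\to\infty$ for every $b$.

\begin{rem}
Laws of the form \eqref{lil} are due to Philipp \cite{Ph} for continued fractions, and to Jaerisch, Kesseb\"ohmer and Stratmann \cite{JKS} for cuspidal windings of essentially free Fuchsian groups. The latter authors suggested an extension to geometrically finite Kleinian groups. For cusps, Theorem \ref{A}(1) is a Khintchine-type theorem as in \cite{Sul,SV}. See \cite{DFL} for Poisson laws in finite volume.
\end{rem}

\subsection{Tubular neighborhoods and shrinking balls}

\begin{thm}\label{E}
Let $B_t$ be the open $\e(t)$-neighborhood in $\T^1(\cM)$ of a closed geodesic or of any point of $\operatorname{supp}\m$, where $\e(t)\downarrow0$. Then $\{B_t\}$ and $\{\tilde B_t\}$ have thin boundary, and $\lambda_t\asymp\min\{\m(\tilde B_t),t^{-1/2}\}$.
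\end{thm}

These families are regular by \cite[\S5]{KO}, so Theorem \ref{A} applies. Typical points are eventually always hitting if $\m(\tilde B_t)\ge C\log\log t/t$ with $C$ large, and they are not if $\m(\tilde B_t)\le\log\log t/t$. The condition in Theorem \ref{A}(1) becomes $\int\m(\tilde B_t)\,dt=\infty$; see \cite{Mau,HP} for earlier results of this last kind.

\subsection{Strategy of proof}
The proofs in \cite{KO} rest on a variance estimate. We show instead that whole orbit segments, separated by short gaps, are almost independent (Section \ref{s:mix}). In Section \ref{s:st} we cut the orbit into blocks of length $\sqrt t$. Whatever clustering there is occurs inside the blocks, where $\lambda_t$ and $\phi_t$ record it. The idea of normalizing hitting times by the hitting probability at an intermediate scale is due to Galves and Schmitt \cite{GS}; see also \cite{AS}. Section \ref{s:ex} treats the examples.

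\section{Preliminaries and notation}

Let $o\in\bH^n$ be the base point and $A=\{a_s\}$. Let $M$ be the centralizer of $A$ in the stabilizer of $o$, and let $N^\pm=\{g:a_sga_{-s}\to e\text{ as }s\to\pm\infty\}$, with Lie algebras $\fn^\pm$. Distances come from a left invariant Riemannian metric $d$ on $G$ which is right invariant under the stabilizer of $o$ and induces the hyperbolic metric. The endpoints of the geodesic through $h\in G$ are $h^\pm\in\partial\bH^n$. The stabilizer of $e^\pm$ is $N^\mp AM$.

Let $\Lambda$ be the limit set and $\{\nu_z\}$ the Patterson--Sullivan density, which has no atoms. The lift $\tilde\m$ of $\m$ to $G$ is supported on $\{h:h^\pm\in\Lambda\}$, and
\begin{equation}\label{bms}
d\tilde\m(h)=J(h^+,h^-)\,d\nu_o(h^+)\,d\nu_o(h^-)\,dl.
\end{equation}
Here $dl$ is Haar measure on the fiber $hAM$, and $J$ is the power $-2\delta$ of the visual distance seen from $o$. The base point is immaterial, so the image of $\tilde\m$ under left translation by $g^{-1}$ is given by \eqref{bms} with $g^{-1}_*\nu_{go}$ in place of $\nu_o$.

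The ranks of the cusps satisfy $0<\kappa_i<2\delta$. Let $\psi$ equal $\kappa_i-\delta$ times the depth on the $i$-th cusp neighborhood, and $0$ elsewhere. By \cite[Theorem 2]{SV}, $\nu_o(B(\xi,e^{-s}))\asymp e^{-\delta s+\psi(\xi_s)}$ for $\xi\in\Lambda$, where $\xi_s$ is the point at distance $s$ on the ray from $o$ to $\xi$. The Lipschitz constant of $\psi$ is less than $\delta$, so there is $\sigma>0$ with
\begin{equation}\label{shadow}
(\rho/\rho')^{2\delta}\ll\frac{\nu_o(B(\xi,\rho))}{\nu_o(B(\xi,\rho'))}\ll(\rho/\rho')^\sigma\qquad(\xi\in\Lambda,\ 0<\rho\le\rho'\le1).
\end{equation}

Our dynamical input is the theorem of Li, Pan and Sarkar \cite[Theorem 1.1]{LPS}, which for the geodesic flow with cusps is due to Li and Pan \cite{LP}. It gives $\eta_0>0$ such that, for bounded Lipschitz functions on $X$ and $s>0$,
\begin{equation}\label{mix}
\m(\Psi_1\cdot\Psi_2\circ a_s)=\m(\Psi_1)\m(\Psi_2)+O(e^{-\eta_0s}\|\Psi_1\|_{\rm Lip}\|\Psi_2\|_{\rm Lip}).
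\end{equation}
The norm is the supremum plus the Lipschitz constant. In particular $a_1$ is ergodic.

We also use the Kochen--Stone lemma in the following form. If $0\le f_j\le1$, $\sum\m(f_j)=\infty$ and $\sum_{i,j\le k}\m(f_if_j)\ll(\sum_{j\le k}\m(f_j))^2$ for large $k$, then $\sum f_j=\infty$ on a set of positive measure.

\section{Decay of multiple correlations}\label{s:mix}

Let $I\subset\R$ be an interval, possibly a point, and let $Q\ge1$. A Borel function $F:X\to\mathbb C$ is \emph{$(I,Q)$-Lipschitz} if $|F|\le1$ and
$$|F(x)-F(y)|\le Q\sup_{s\in I}\operatorname{dist}(xa_s,ya_s).$$
Estimates like the next one are familiar for other hyperbolic systems; see \cite{Ch,Do}. What matters is that the error does not depend on the lengths of the intervals.

\begin{thm}\label{dec}
Let $\eta=\eta_0/4$. If $F_i$ is $(I_i,Q)$-Lipschitz for $1\le i\le r$, and the $I_i$ are pairwise at distance at least $\Delta$, then
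$$\m(F_1\cdots F_r)=\m(F_1)\cdots\m(F_r)+O(r^2Qe^{-\eta\Delta}).$$
\end{thm}

\begin{proof}
Fix a smooth local section $\varsigma$ of $h\mapsto(h^+,h^-)$ with $\varsigma(e^+,e^-)=e$. For small $\e$ let $\chi^+,\chi^-,\chi^0$ be standard bump functions of width $\e$ at $e^+$, $e^-$ and $e\in AM$. Define a function on $G$ by
$$\rho(\varsigma(\xi^+,\xi^-)l)=c_\e\,J(\xi^+,\xi^-)^{-1}\chi^+(\xi^+)\chi^-(\xi^-)\chi^0(l),$$
with $c_\e$ chosen so that its Haar integral is $1$. It is supported within $O(\e)$ of $e$, and its first derivatives have $L^1$-norm $O(\e^{-1})$.

For $g\in G$ write $\rho(g^{-1}h)\,d\tilde\m(h)=w(g)\,d\m_g(h)$, where $\m_g$ is a probability measure, or $0$ if $w(g)=0$. By \eqref{bms} and the sentence on base points following it, $h^+$ and $h^-$ are independent under $\m_g$. For a function $F$ on $X$ with $|F|\le 1$, lifted to $G$, set
$$\Pi_\e F(h)=\int_G\rho(g^{-1}h)\,\m_g(F)\,dg.$$
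This is a function on $X$. As $G$ is unimodular, $|\Pi_\e F|\le1$ and $\|\Pi_\e F\|_{\rm Lip}\ll\e^{-1}$. Fubini's theorem on the quotient of $G\times G$ by the diagonal action of $\G$ gives
\begin{equation}\label{unfold}
\m(FH)=\int_Xw(g)\,\m_g(FH)\,dg,\qquad\m(\Pi_\e F\cdot H)=\int_Xw(g)\,\m_g(F)\m_g(H)\,dg.
\end{equation}
In particular $\int_X w=1$ and $\m(\Pi_\e F)=\m(F)$.

Let $F$ be $((-\infty,0],Q)$-Lipschitz and $H$ be $([0,\infty),Q)$-Lipschitz. If $h,h'\in\operatorname{supp}\m_g$ have the same backward endpoint, then $h'=hp$ with $p\in N^+AM$ and $d(p,e)\ll\e$. Then $d(a_{-s}pa_s,e)\ll\e$ for all $s\le0$, so $|F(h)-F(h')|\ll Q\e$. Thus on $\operatorname{supp}\m_g$ the function $F$ is within $O(Q\e)$ of a function of $h^-$. Likewise $H$ is within $O(Q\e)$ of a function of $h^+$. By independence and \eqref{unfold},
\begin{equation}\label{markov}
\m(FH)+O(Q\e)=\m(\Pi_\e F\cdot H)=\m(F\cdot\Pi_\e H).
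\end{equation}
Apply \eqref{markov} to $F$ and $H\circ a_\Delta$, and then, at scale $\e^2$, to $(\Pi_\e F)\circ a_{-\Delta}$ and $H$. Together with \eqref{mix} this gives
$$\m(F\cdot H\circ a_\Delta)=\m(\Pi_\e F\cdot(\Pi_{\e^2}H)\circ a_\Delta)+O(Q\e)=\m(F)\m(H)+O(Q\e+\e^{-3}e^{-\eta_0\Delta}).$$
We may assume that $\Delta$ is large, and we take $\e=e^{-\eta\Delta}$. By invariance of $\m$ this proves the case $r=2$. In general, order the intervals from left to right and remove the last factor repeatedly, noting that $F_1\cdots F_i$ is $((-\infty,\sup I_i],rQ)$-Lipschitz.
\end{proof}

\begin{cor}\label{law}
Let $\Psi:X\to[0,1]$ be $Q$-Lipschitz. Consider at most $T$ intervals $I_i$, of total length at most $T$ and pairwise at distance at least $\Delta$. Let $S=\sum_i\int_{I_i}\Psi(xa_s)\,ds$, and let $S^*$ be a sum of independent copies of these summands. For $0<h\le1$ and $b\in\R$,
$$\bP(S^*\le b-h)-\mathcal E\le\m(S\le b)\le\bP(S^*\le b+h)+\mathcal E,\qquad\mathcal E\ll T^4Qh^{-2}e^{-\eta\Delta}.$$
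\end{cor}

\begin{proof}
By Theorem \ref{dec}, the characteristic functions of $S$ and $S^*$ at $z$ differ by $O((1+|z|)T^3Qe^{-\eta\Delta})$. Both variables lie in $[0,T]$. For $0\le b\le T$ choose a smooth $\chi$ with $1_{[0,b]}\le\chi\le1_{[-h,b+h]}$ and $|\hat\chi(z)|\ll\min\{T,h^{-2}|z|^{-3}\}$. Fourier inversion gives $|\m(\chi(S))-\bE\chi(S^*)|\le\mathcal E$, and both inequalities follow.
\end{proof}

\begin{cor}\label{bc}
Let $q>1$, $t_j\ge2qt_{j-1}$ and $0\le f_j\le H_j\le1$, where $H_j$ is $([t_j/q,t_j],e^{\sqrt{t_j}})$-Lipschitz for large $j$. Suppose that $\sum\m(H_j)=\infty$ and $\m(f_j)\ge\frac12\m(H_j)-O(j^{-2})$. Then $f_j>0$ infinitely often on a set of positive measure.
\end{cor}

\begin{proof}
For $i<j$, Theorem \ref{dec} gives $\m(f_if_j)\le\m(H_i)\m(H_j)+O(e^{\sqrt{t_j}-\eta t_j/2q})$. The errors are summable over all pairs, so the Kochen--Stone lemma applies.
\end{proof}

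\section{Shrinking target problems}\label{s:st}

In this section $t$ is large, $b_t=\m(\tilde B_t)$, $L=\sqrt t$ and $\Delta=t^{1/20}$. We write $Q_t$ for any quantity of size $\exp((\log t)^{O(1)})$, so $Q_te^{-\eta\Delta}$ decays faster than every power of $t$.

An interval $I$ of length at most $t$ contains $r=\lfloor|I|/(L+\Delta)\rfloor$ open intervals $I_1,\dots,I_r$ of length $L$ with gaps $\Delta$. We call these its \emph{blocks}. The rest of $I$ can be covered by $O(t^{11/20})$ open unit intervals.

If $\{B_t\}$ has thin boundary and $\m(B_t)\ge t^{-O(1)}$, then cutting off the distances to $B_t$ and to its complement at scale $r_t$ gives $Q_t$-Lipschitz functions with
\begin{equation}\label{fine}
0\le\Psi_t^-\le1_{B_t}\le\Psi_t^+\le1,\qquad\m(\Psi_t^+-\Psi_t^-)\ll\m(B_t)|\log\m(B_t)|^{-2}.
\end{equation}

\subsection{The distribution of the first hitting time}
Until \S\ref{s:time} we assume that $\{\tilde B_t\}$ is inner regular.

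Let $p(T)=\m(\tau_B<T)$. Then $p(T+h)-p(T)$ is the probability of hitting $B$ during $[0,h)$ but not during $(-T,0)$, which is nonincreasing in $T$. So $p$ is concave and $p(T)/T$ is nonincreasing. It follows that $\lambda_t$ is nonincreasing, and that
\begin{equation}\label{conc}
\lambda_t\le b_t,\qquad\m(\tau_{B_t}<T)\le T\lambda_t\quad\text{for }T\ge\sqrt t.
\end{equation}
Since $b_t\to0$, almost every $x$ satisfies $\tau_{B_t}(xa_1)=\tau_{B_t}(x)-1$ for large $t$. Hence $a_1$ maps each of the two sets in Theorem \ref{A} into itself, up to a null set. By ergodicity each has measure $0$ or $1$.

For an open interval $I$, let $\cN_t(I)=\{x:xa_s\notin B_t\text{ for all }s\in I\}$.

\begin{lem}\label{crude}
There is $c>0$ with the following property. If $T=|I|$ is large and $b_t\ge T^{-4}$, there is an $(I,T^{O(1)})$-Lipschitz function $F\ge1_{\cN_t(I)}$ with
$$\m(F)\le\exp(-cTb_t/\log T)+T^{-6}.$$
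\end{lem}

\begin{proof}
Let $\Psi_t\le1_{\tilde B_t}$ be given by inner regularity. Choose $\asymp T/\log T$ points $s_i\in I$, spaced $C\log T$ apart and at distance at least $1$ from the endpoints. Put $F=\prod_i(1-\Psi_t\circ a_{s_i})$ and apply Theorem \ref{dec} with $C$ large.
\end{proof}

Taking $T=\sqrt t$ gives
\begin{equation}\label{lower}
\lambda_t\gg\min\{t^{-1/2},b_t/\log t\}\quad\text{if }b_t\ge t^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}(1)--(3)]
(1) Let $T_j=C2^jj\log j$ with $C$ large. For $2^{-j-1}<b_t\le2^{-j}$, Lemma \ref{crude} gives $\m(\tau_{B_t}\ge T_j)\le j^{-2}$. These sets increase with $t$, so their union over such $t$ obeys the same bound. Now use the Borel--Cantelli lemma.

(2) Let $t_j=4^j$. Then $\sum t_jb_{t_j}/j=\infty$, even after we discard the $j$ with $b_{t_j}<t_j^{-2}$. Take $F$ from Lemma \ref{crude} for $t=t_j$ and $I=(t_j/2,t_j)$, and apply Corollary \ref{bc} to $f_j=H_j=1-F$.

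(3) If $\tau_{B_t}\ge t$ for some $t\in[2^{j-1},2^j]$, then $\tau_{B_{2^j}}\ge2^{j-1}$. The hypothesis forces $b_{2^j}\ge2^{-j}$ for large $j$, so by Lemma \ref{crude} these events have summable measures.
\end{proof}

From here until \S\ref{s:time} we also assume that $\{\tilde B_t\}$ has thin boundary.

\begin{prop}\label{exp}
Let $t^{-2}\le b_t\le t^{-9/10}$ and $|I|\le t$. There is an $(I,Q_t)$-Lipschitz function $F\ge1_{\cN_t(I)}$ such that $\m(F)$ and $\m(\cN_t(I))$ are both of the form
$$\exp\big(-|I|\lambda_t(1+O(1/\log t))\big)+O(t^{-1/3}).$$
\end{prop}

\begin{proof}
Take $\Psi_t^\pm$ as in \eqref{fine} for $\tilde B_t$. Write each block $I_i$ as a union of at most $2L$ open unit intervals, with set of centers $\Sigma_i$. Put $F_i^\pm=\prod_{s\in\Sigma_i}(1-\Psi_t^\mp\circ a_s)$. Then $F_i^-\le1_{\cN_t(I_i)}\le F_i^+$, and by \eqref{lower},
$$\m(F_i^+-F_i^-)\ll Lb_t/(\log t)^2\ll L\lambda_t/\log t.$$
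Also $\m(\cN_t(I_i))=1-L\lambda_t$, and $L\lambda_t\le t^{-2/5}$. So Theorem \ref{dec} gives
$$\m\Big(\prod_iF_i^\pm\Big)=\exp\big(-rL\lambda_t(1+O(1/\log t))\big)+O(t^{-1}).$$
Put $F=\prod_iF_i^+$. The probability of hitting $B_t$ at a time in $I$ outside the blocks is $O(t^{11/20}b_t)=O(t^{-1/3})$. Hence $\m(\prod_i F_i^-)-O(t^{-1/3})\le\m(\cN_t(I))\le\m(F)$. Finally, $(|I|-rL)\lambda_t\ll t^{-1/3}$.
\end{proof}

\subsection{Hitting along a subsequence}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $t_j=4^j$. The integral converges if and only if $\sum t_j\lambda_{t_j}$ does. If $\tau_{B_t}<t$ for some $t\in[t_j,t_{j+1}]$, then $\tau_{B_{t_j}}<4t_j$. By \eqref{conc} this has probability at most $4t_j\lambda_{t_j}$, which settles the convergent case.

Suppose that the sum diverges. If $b_t>t^{-9/10}$ for an unbounded set of $t$, then Theorem \ref{C}(2) applies. Otherwise discard the $j$ with $b_{t_j}<t_j^{-2}$, take $F$ from Proposition \ref{exp} for $t=t_j$ and $I=(t_j/2,t_j)$, and put $f_j=H_j=1-F$. Then $\m(H_j)+t_j^{-1/3}\gg\min\{1,t_j\lambda_{t_j}\}$, and Corollary \ref{bc} applies.
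\end{proof}

\subsection{Orbits eventually always hitting}
As in Klass's treatment of the independent case \cite{Kl}, we inspect the orbit at times between which about one hit is expected.

\begin{proof}[Proof of Theorem \ref{A}(2)]
By part (1) we may assume that $\int\lambda_t\,dt=\infty$. Define $t_k\ge k$ by $\int_1^{t_k}\lambda_t\,dt=k$, and put $u_k=t_k\lambda_{t_k}$. Since $\lambda_t$ is nonincreasing,
\begin{equation}\label{step}
u_{k+1}-1\le t_k\lambda_{t_{k+1}}\le t\lambda_t\le u_k+1\qquad(t_k\le t\le t_{k+1}).
\end{equation}
Hence $\int\lambda_te^{-t\lambda_t}dt$ and $\sum e^{-u_k}$ converge or diverge together. We also have
\begin{equation}\label{count}
\#\{k:2^j\le t_k<2^{j+1},\ u_k\le v\}\le v+1,
\end{equation}
because the least such $k$ satisfies $\int_{t_k}^{2t_k}\lambda_t\,dt\le v$.

\emph{Suppose that $\sum e^{-u_k}<\infty$.} Then $u_k\to\infty$, so for large $k$ we have $b_{t_k}\ge1/t_k$ and, by \eqref{step}, $t_{k-1}\ge t_k/2$. If $\tau_{B_t}(x)\ge t$ for some $t\in[t_{k-1},t_k]$, then $x\in\cN_{t_k}(0,t_{k-1})$. When $b_{t_k}>t_k^{-9/10}$, this set has measure $O(t_k^{-6})$ by Lemma \ref{crude}. For the other $k$, its measure is $O(e^{-u_k}+t_k^{-1/3})$ by Proposition \ref{exp} and \eqref{step}. These $k$ satisfy $u_k\le t_k^{1/10}$, so the sum of $t_k^{-1/3}$ over them converges by \eqref{count}. The Borel--Cantelli lemma finishes this case.

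\emph{Suppose that $\sum e^{-u_k}=\infty$}, and assume for a contradiction that almost every point is eventually always hitting. Then $\m(\tau_{B_t}<t)\to1$, so $b_t\ge\lambda_t\ge1/(2t)$ for large $t$ by \eqref{conc}. Let $\mathcal I$ be the set of large $k$ with $u_k\le\frac1{10}\log t_k$. By \eqref{count}, the sum of $e^{-u_k}$ over the remaining large $k$ is at most $\sum_j\sum_{v>j/15}(v+1)e^{1-v}<\infty$. So $\sum_{k\in\mathcal I}e^{-u_k}=\infty$.

For $k\in\mathcal I$, \eqref{lower} gives $b_{t_k}\le t_k^{-9/10}$. Thus Proposition \ref{exp} applies at $t=t_k$, and the quantities in it are $\asymp e^{-|I|\lambda_{t_k}}\ge t_k^{-1/10}$. In particular $A_k=\{\tau_{B_{t_k}}\ge t_k\}$ has measure $\asymp e^{-u_k}$. For $k<l$ in $\mathcal I$,
$$A_k\cap A_l\subset\cN_{t_k}(0,t_k)\cap\cN_{t_l}(t_k+t_l^{1/20},t_l).$$
Apply Theorem \ref{dec} to the two majorants from Proposition \ref{exp}, using the constant $1$ if the second interval is empty. Since $t_l^{1/20}\lambda_{t_l}\le1$, we get
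\begin{equation}\label{pair}
\m(A_k\cap A_l)\ll\exp(-u_k-u_l+t_k\lambda_{t_l}).
\end{equation}
The error term has been absorbed, since the right side is at least $t_l^{-1/5}$.

If $t_k\lambda_{t_l}\le1$, then \eqref{pair} is $O(\m(A_k)\m(A_l))$. Otherwise put $\rho=\lambda_{t_k}/\lambda_{t_l}\ge1$. As $(t_l-t_k)\lambda_{t_k}\ge l-k$,
$$u_k+u_l-2t_k\lambda_{t_l}=t_k\lambda_{t_l}(\rho-1)+(t_l-t_k)\lambda_{t_l}\ge\rho-1+\frac{l-k}\rho\ge2\sqrt{l-k}-1.$$
In this case \eqref{pair} is $O((\m(A_k)+\m(A_l))e^{-\sqrt{l-k}})$. Since $\sum_ie^{-\sqrt i}<\infty$, the Kochen--Stone lemma shows that $\limsup A_k$ has positive measure. This is a contradiction.
\end{proof}

\subsection{Time spent in the targets}\label{s:time}
We now assume the hypotheses of Theorem \ref{B}, which imply $\m(B_t)\ge t^{-O(1)}$. Define $S_t^\pm(I)$ like $S_t(I)$, with the functions $\Psi_t^\pm$ of \eqref{fine} in place of $1_{B_t}$ and with the same denominator. Let $(Y_i^-,Y_i,Y_i^+)$ be independent copies of $(S_t^-(0,L),S_t(0,L),S_t^+(0,L))$, and put $Z_\theta=\sum_{i\le\theta L}Y_i$.

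\begin{prop}\label{transfer}
Fix $0<\theta\le1$ and $\e>0$. Let $|I|=\theta t$, and let $S$ be $S_t(I)$ or $S_t^\pm(I)$. Then for all $b$,
$$\bP(Z_\theta\le b-\e)-O((\log t)^{-2})\le\m(S\le b)\le\bP(Z_\theta\le b+\e)+O((\log t)^{-2}).$$
\end{prop}

\begin{proof}
It suffices to treat $S_t^\pm(I)$. The times outside the $r$ blocks of $I$ contribute a variable of mean $O(t^{-9/20})$ to it. The terms with $i>r$ contribute no more to $Z_\theta$. By Markov's inequality we may drop both. By Corollary \ref{law} we may then replace the sum over the blocks by $\sum_{i\le r}Y_i^\pm$. Each of these three steps changes $b$ by at most $\e/4$ and the probability by $O(t^{-9/20})$.

It remains to show that $D=\sum_{i\le r}(Y_i^+-Y_i^-)$ exceeds $\e/4$ with probability $O((\log t)^{-2})$. Its mean is $O(|\log\m(B_t)|^{-2})$, so Markov's inequality suffices when $\m(B_t)\le t^{-1/4}$. Otherwise each term of $D$ is at most $t^{-1/4}$. Then $D$ has mean $o(1)$ and variance $O(t^{-1/4})$, and Chebyshev's inequality suffices.
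\end{proof}

The next lemma concerns only independent variables. It is in the spirit of the quantile estimates of Klass and Nowicki \cite{KN}.

\begin{lem}\label{iid}
Fix $q\ge2$, and put $\e=1/(6q)$ and $a=1/(2q|\log\e|)$. For large $t$,
\begin{align*}
&\text{\rm(a)}\ \ \bP(Z_{1-\e}\le a)\le R_t^-(q),&&\text{\rm(b)}\ \ R_t^-(q)\ll\bP(Z_1\le4/q)+1/L,\\
&\text{\rm(c)}\ \ \bP(Z_1>7q)\le2R_t^+(q),&&\text{\rm(d)}\ \ R_t^+(q)\ll\bP(Z_1>q)+1/L.
\end{align*}
\end{lem}

\begin{proof}
Let $Y=S_t(0,L)$ and $W(y)=\int_0^y\phi_t=L\,\bE\min\{Y,y\}\le1$. Note that $\phi_t(y)\le1/y$.

(a) For $z=|\log\e|/y$, concavity gives $1-e^{-zY}\ge(1-\e)\min\{Y,y\}/y$. The sum $Z_{1-\e}$ has at least $(1-2\e)L$ terms. So for every $y>0$,
$$\bP(Z_{1-\e}\le a)\le e^{za}\,\bE e^{-zZ_{1-\e}}\le\exp\frac{a|\log\e|-(1-3\e)W(y)}y\le\exp\frac{1/q-W(y)}y.$$

(b) Since $\m$ has no atoms, there are $y>0$ and an event $U$ with $\{Y>y\}\subset U\subset\{Y\ge y\}$ and $L\,\bE(Y1_{U^c})=1/q$. Then $W(y)=1/q+yL\bP(U)$, so $R_t^-(q)\le e^{-L\bP(U)}$. We may assume that $L\bP(U)\le\log L$. With probability $\gg e^{-L\bP(U)}$, none of the first $\lfloor L\rfloor$ copies of $U$ occurs. Given this, $Z_1$ has mean at most $2/q$, so $Z_1\le4/q$ with conditional probability at least $1/2$.

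(c) We have $0<R_t^+(q)\le1/2$. Write $R_t^+(q)=e^{-2z}$ and $V=Y/q$, so that $L\bP(V>1/k)\le ke^{-2z/k}$ for $k\in\N$. The probability that $Y_i>q$ for some $i\le L$ is at most $e^{-2z}$. Split the range $V\le1$ into $V\le1/z$ and the intervals $(2^{-i-1},2^{-i}]$ with $1\le 2^i<z$. This gives
$$L\,\bE\big((e^{zV}-1)1_{V\le1}\big)\le2zL\,\bE V+\sum_{1\le2^i<z}2^{i+1}\le5z.$$
Hence $\sum_{i\le L}Y_i1_{Y_i\le q}$ exceeds $7q$ with probability at most $e^{-7z+5z}$.

(d) Let $\phi=\phi_t(q/k)\le k/2$. If $k>\sqrt L$, then $(\phi/k)^k\ll1/L$. Otherwise, consider the event that exactly $k$ terms of $Z_1$ exceed $q/k$. By Stirling's formula,
\[\bP(Z_1>q)\ge\binom{\lfloor L\rfloor}k\Big(\frac\phi L\Big)^k\Big(1-\frac\phi L\Big)^L\gg\frac{\phi^ke^{-\phi}}{k!}\gg\Big(\frac\phi k\Big)^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Sufficiency.} By Proposition \ref{transfer} and Lemma \ref{iid}(a),(c),
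\begin{equation}\label{good}
S_t(0,(1-\e)t)>a/2\quad\text{and}\quad S_t(0,2t)\le16q
\end{equation}
outside a set of measure $O(R_t(q)+(\log t)^{-2})$. In case (1), choose $t_j\ge2^j$ with $\sum R_{t_j}(q)<\infty$ and use the Borel--Cantelli lemma. In case (2), put $\rho=(1-\e)^{-1/2}$ and choose $t_j\in[\rho^j,\rho^{j+1}]$ with $\sum R_{t_j}(q)<\infty$. Almost everywhere, \eqref{good} holds at all large $t_j$. For $t\in[t_{j-1},t_j]$ we have $(1-\e)t_j\le t\le2t_{j-1}$. Hence
$$S_{t_j}(0,(1-\e)t_j)\ll S_t(0,t)\ll S_{t_{j-1}}(0,2t_{j-1}),$$
and so $S_t(0,t)\asymp1$.

\emph{Necessity.} For $2^j\le t\le2^{j+1}$ we have $S_t(0,1)\ll S_{2^j}(0,1)$, and the right side has mean $2^{-j}$. So $S_t(0,1)\to0$ almost everywhere. Also $S_t(0,t)\circ a_1\ge S_t(0,t)-S_t(0,1)$. By ergodicity, the upper and lower limits of $S_t(0,t)$, along the reals or along a fixed sequence, are almost everywhere constant.

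We claim the following. \emph{Let $C\ge1$, $q=20C$ and $t_j\ge2qt_{j-1}$. If almost everywhere $1/C\le S_{t_j}(0,t_j)\le C$ for all large $j$, then $\sum R_{t_j}(q)<\infty$.} This gives necessity in (1), after passing to a subsequence with $t_j/t_{j-1}\to\infty$. It also gives necessity in (2). Indeed, if the integral diverges, we can choose $t_j\in[2^j,2^{j+1}]$ with $\sum R_{t_j}(q)=\infty$ and then restrict $j$ to a suitable arithmetic progression.

To prove the claim, write $t=t_j$. Suppose first that $\sum R_{t_j}^+(q)=\infty$. Let $\chi$ be the piecewise linear function rising from $0$ to $1$ on $[C,C+1]$, and put $f_j=H_j=\chi(S_t^-(t/2,t))$. We have $\bP(Z_1>q)\le3\bP(Z_{1/2}>q/3)$ and $q/3>C+2$. So Proposition \ref{transfer} and Lemma \ref{iid}(d) give $\m(H_j)+j^{-2}\gg R_t^+(q)$. By Corollary \ref{bc}, $S_{t_j}(0,t_j)>C$ infinitely often on a set of positive measure, a contradiction.

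Suppose next that $\sum R_{t_j}^-(q)=\infty$. Let $\chi$ fall from $1$ to $0$ on $[5/q,6/q]$, and put
$$H_j=\chi(S_t^+(t/q,t)),\qquad H_j'=\chi(S_t^+(0,t/q-L)),\qquad U_j=\{S_t(t/q-L,t/q)\le1/q\}.$$
Since $H_j=1$ where $S_t^+(0,t)\le5/q$, Proposition \ref{transfer} and Lemma \ref{iid}(b) give $\m(H_j)+j^{-2}\gg R_t^-(q)$. By Markov's inequality, $\m(H_j')\ge1/2$ and $\m(U_j)\ge1-q/L$. By Theorem \ref{dec}, the function $f_j=H_jH_j'1_{U_j}$ satisfies $\m(f_j)\ge\frac12\m(H_j)-O(j^{-2})$. Where $f_j>0$ we have $S_t(0,t)\le13/q<1/C$. So Corollary \ref{bc} again gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(4)]
Here $\{B_t\}$ is regular, but need not have thin boundary. Let $\m(B_t)\ge1/t$ and $|I|=t/2$. Cut $I$ into an even number of equal pieces of length between $C'\log t$ and $2C'\log t$, with $C'$ large. Let $\Psi$ be the inner or the outer approximation of $B_t$. Apply Corollary \ref{law}, with $h=1/t$, to the odd pieces and to the even pieces. In each case $S^*$ is a sum of independent variables in $[0,2C'\log t]$ with total mean $t\m(\Psi)/4\asymp t\m(B_t)$. Chernoff's bound gives constants $c,C>0$ with
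\begin{equation}\label{cher}
\m\{S_t(I)\notin[1/C,C]\}\ll\exp(-ct\,\m(B_t)/\log t)+1/t.
\end{equation}
Use this for $t=2^j$ and the four quarters of $(0,2^{j+1})$, and apply the Borel--Cantelli lemma. To finish, note that $S_{2^{j+1}}(0,2^j)\ll S_t(0,t)\ll S_{2^j}(0,2^{j+1})$ for $2^j\le t\le2^{j+1}$.
\end{proof}

If the family in Theorem \ref{B} is also regular, then \eqref{cher}, Proposition \ref{transfer} and Lemma \ref{iid}(b),(d) show that, for large fixed $q$,
\begin{equation}\label{large}
R_t(q)\ll(\log t)^{-2}\quad\text{whenever }t\,\m(B_t)\gg(\log t)^3.
\end{equation}

\section{Explicit examples}\label{s:ex}

\subsection{Cusp neighborhoods}
Use the upper half space model with height $y$. Place the cusp at $\infty$, so that $\fh_u$ is the image of $\{y>e^u\}$. The measure $d\mu=(1+|\xi|^2)^\delta d\nu_o$ on $\Lambda'=\Lambda\setminus\{\infty\}$ satisfies $\mu(\gamma U)=\int_U|\gamma'|^\delta d\mu$ for $\gamma\in\G$. After scaling $\mu$, the measure $\tilde\m$ on $\T^1(\bH^n)$ is $|\xi^+-\xi^-|^{-2\delta}d\mu(\xi^+)\,d\mu(\xi^-)\,ds$.

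The stabilizer $\G_\infty$ has a bounded fundamental domain $\cF$ in $\Lambda'$. By Bieberbach's theorem, a subgroup of finite index acts as a lattice of translations on a $\kappa$-dimensional affine subspace, and $\Lambda'$ lies within bounded distance of that subspace. The projection of $\mu$ to it is periodic. Hence $\mu(B(\xi,R))=c_0R^\kappa+O(R^{\kappa-1})$ with $c_0>0$, uniformly in $\xi\in\Lambda'$ and $R\ge1$. Integration by parts gives
\begin{equation}\label{tail}
\int_{|\xi'-\xi|>R}|\xi'-\xi|^{-2\delta}d\mu(\xi')=\frac{c_0\kappa}\beta R^{-\beta}(1+O(1/R)).
\end{equation}

\begin{prop}\label{cusp}
With $c_\fh=2^{-\beta}c_0\kappa\mu(\cF)/\beta$ and $u$ large,
$$\m(\fh_u)=\omega c_\fh e^{-\beta u}(1+O(e^{-u})),\qquad\m(\tilde\fh_u)=(\omega+1)c_\fh e^{-\beta u}(1+O(e^{-u})).$$
Moreover, uniformly in $L\ge1$ and $v\ge0$,
\begin{equation}\label{visit}
\m\big\{\ell\{0<s<L:xa_s\in\fh_u\}>v\big\}=c_\fh Le^{-\beta u}\big(\cosh(v/2)^{-\beta}+O(e^{-u}+L^{-1}+Le^{-\beta u})\big).
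\end{equation}
\end{prop}

\begin{proof}
Call a component of $\{s:xa_s\in\fh_u\}$ a \emph{visit}. Visits are parametrized by the pairs $(\xi^+,\xi^-)\in\cF\times\Lambda'$ with $|\xi^+-\xi^-|>2e^u$. The mean number of visits ending per unit time with parameter in a given set is the integral of $|\xi^+-\xi^-|^{-2\delta}d\mu\,d\mu$ over that set.

At time $s$ from its summit, the geodesic has height $|\xi^+-\xi^-|/(2\cosh s)$. So a visit lasts longer than $v$ exactly when $|\xi^+-\xi^-|>2e^u\cosh(v/2)$. By \eqref{tail}, such visits occur at the rate
\begin{equation}\label{rate}
c_\fh e^{-\beta u}\cosh(v/2)^{-\beta}(1+O(e^{-u})).
\end{equation}
Integration over $v$ gives $\m(\fh_u)$. Visits are at least $2u$ apart, and thickening lengthens each by $1$. This gives $\m(\tilde\fh_u)$.

Call a visit \emph{bad} if another begins within time $L$ of its end. For $p=\gamma\infty\ne\infty$, let $r_p\le1$ be the Euclidean diameter of the horoball $\gamma\{y>1\}$. After a bad visit, the descending geodesic enters a horoball of diameter $r_pe^{-u}$, based at some such $p$, at height at least $e^{-L}$. A descending geodesic at height $y$ is within horizontal distance $y$ of $\xi^+$. Thus $r_p\ge e^{-L}$ and $\xi^+\in B(p,2r_pe^{-u})$.

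We have $|\gamma\xi-p|=r_p|\xi-\gamma^{-1}\infty|^{-1}$ and $|\gamma'(\xi)|=r_p|\xi-\gamma^{-1}\infty|^{-2}$. So \eqref{tail} gives $\mu(B(p,r_p/R))\asymp r_p^\delta R^{-\beta}$ for $R\ge1$. Disjointness of the horoballs means that $|p-p'|^2\ge r_pr_{p'}$. Hence, for each $k$, the balls $B(p,r_p/6)$ with $e^{-k-1}<r_p\le e^{-k}$ are disjoint, and $\sum r_p^\delta\ll1$ over those $p$ within distance $2$ of $\cF$. Summing over $0\le k\le L$, the possible $\xi^+$ lie in a set of $\mu$-measure $O(Le^{-\beta u})$. By \eqref{tail}, bad visits occur at the rate $O(Le^{-2\beta u})$.

Among the visits ending in $(0,L)$, let $V$ count those longer than $v$, and let $V'$ count the bad ones. Then $V\le V'+1$. If $V'=0$ and $x,xa_L\notin\fh_u$, then almost surely $V$ is the indicator of the event in \eqref{visit}. So the measure of that event is $\m(V)+O(\m(V')+\m(\fh_u))$, and \eqref{visit} follows from \eqref{rate}.
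\end{proof}

The sets $\fh_u$ and $\tilde\fh_u$ are superlevel sets of two fixed Lipschitz functions. Comparing the levels $u\pm1$, and the levels $u\pm e^{-u}$, in Proposition \ref{cusp} shows that both families are regular and have thin boundary.

\begin{proof}[Proof of Theorem \ref{D}]
If $E(t)\le(\log t)^3$, then \eqref{visit} with $L=\sqrt t$ gives, for some fixed $\e>0$,
\begin{equation}\label{phi}
t\lambda_t=E(t)(1+O(t^{-\e})),\qquad\phi_t(y)=E(t)\big(\cosh(v/2)^{-\beta}+O(t^{-\e})\big),
\end{equation}
where $v=yt\,\m(B_t)=y\omega E(t)(1+o(1))$. If $E(t)>(\log t)^3$, comparison with a smaller cusp neighborhood gives $t\lambda_t\ge\frac12(\log t)^3$. If this happens for an unbounded set of $t$, then $\int\lambda_t\,dt$ and $\int E(t)\,dt/t$ both diverge, by monotonicity. So the conditions in Theorem \ref{A} are unchanged when $\lambda_t$ is replaced by $E(t)/t$. This proves the criterion in (1).

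For $E(t)=b\log\log t$, the criterion holds exactly when $b>1$, and $t\sim be^{\beta u}\log u/c_\fh$. This gives \eqref{lil}.

For (2), we may take $q$ large, since $R_t(q)$ is nonincreasing in $q$. By \eqref{large} we need only estimate $R_t(q)$ when $E(t)\le(\log t)^3$. Then \eqref{phi} gives
$$R_t^-(q)=e^{-(\theta_q+o(1))E(t)},\qquad\theta_q=\sup_{v>0}\frac1v\Big(\int_0^v\cosh(s/2)^{-\beta}ds-\frac\omega q\Big).$$
Here $\theta_q$ is continuous in $q$, lies in $(0,1)$, and tends to $1$ as $q\to\infty$.

In $R_t^+(q)$, the terms with $k\ge E(t)$ are at most $q^{-k}\le e^{-E(t)}$. For the other terms put $w=E(t)/k\geq 1$. When $q$ is large, \eqref{phi} gives $\phi_t(q/k)/k\le\max\{e^{-w},t^{-\e/2}\}$. Hence $R_t^+(q)\le e^{-E(t)}+t^{-\e/2}$, and (2) follows from Theorem \ref{B}.
\end{proof}

\subsection{Optimality}\label{s:opt}
\emph{The logarithms in Theorem \ref{C} are needed.} On $\fh_0$ consider the function $w=2/|\xi^+-\xi^-|=(\sin\vartheta)/y$, where $\vartheta$ is the angle to the vertical. Let $D_u=\{x\in\fh_2:w(x)<e^{-u}\}$. This is the union of the excursions into $\fh_2$ that reach $\fh_u$. By \eqref{tail}, $\m(D_u)\asymp\m(\tilde D_u)\asymp ue^{-\beta u}$, and the same holds with $\fh_1$ or $\fh_3$ in place of $\fh_2$. Products of cutoffs in $\log y$ and in $e^{2u}w^2$ therefore show that $\{D_u\}$ and $\{\tilde D_u\}$ are regular. For $x\notin D_u$ we have $\tau_{D_u}(x)\le\tau_{\fh_u}(x)\le\tau_{D_u}(x)+u$.

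By \eqref{lil}, the bound in Theorem \ref{C}(1) is attained for $\{D_u\}$ up to a constant. Now let $B_t=D_{u(t)}$ with $u(t)\asymp\log t$. If the integral in Theorem \ref{C}(2) converges, so does $\int e^{-\beta u(t)}dt$. The Borel--Cantelli lemma then gives $\tau_{\fh_{u(t)}}\ge2t$, and so $\tau_{B_t}\ge t$, for all large $t$ almost everywhere. Thus the condition in (2) is also necessary for these families. Finally, take $E(t)=\frac12\log\log t$. Then $\m(B_t)\asymp\m(\tilde B_t)\asymp\log t\log\log t/t$, but \eqref{lil} gives $\limsup\tau_{B_t}/t=2$. So the conclusions of (3) and (4) fail.

\smallskip
\emph{Thin boundary cannot be omitted from Theorem \ref{A}.} Let $C_t\subset C_t'$ be the cusp neighborhoods with $E(t)=\frac12\log\log t$ and $E(t)=8\log\log t$. For large $t$ put
$$U_j=\{x\in C'_{2^j}:xa_s\notin C_{2^j}\text{ for }2^{j-3}<s<2^{j-2}\},\qquad B_t=C_t\cup\bigcup_{2^j\ge t}U_j.$$
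Since $C_t\subset B_t\subset C_t'$, both $\{B_t\}$ and $\{\tilde B_t\}$ are regular. Apply Theorem \ref{dec} to the outer approximation of $\tilde C'_{2^j}$ and to the majorant from Proposition \ref{exp} for $C_{2^j}$ and the interval $(2^{j-3}+1,2^{j-2}-1)$. This gives $\m(\tilde U_j)\le2^{-j}j^{-1/16+o(1)}$. So the hitting rate of $\{B_t\}$ satisfies $t\lambda_t=\frac12\log\log t+o(1)$, and $\int\lambda_te^{-t\lambda_t}dt=\infty$.

However, by \eqref{lil}, almost every orbit hits $C'_{2^j}$ before time $2^{j-2}$ for all large $j$. Either it is then in $U_j$, or it hits $C_{2^j}$ before time $2^{j-1}$. So $\tau_{B_{2^j}}<2^{j-1}$, and almost every point is eventually always hitting.

\subsection{Shrinking balls and tubular neighborhoods}
We first show that $\m$ does not concentrate near hypersurfaces. The proof is a porosity argument; see \cite{DFSU} for related decay properties of Patterson--Sullivan measures.

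\begin{lem}\label{flat}
Let $\cK\subset G$ be compact, let $r$ be small, and let $Z\subset\cK$ be Borel. Suppose that for each $h\in Z$ there is a unit vector $w_h\in\operatorname{Lie}(G)$ such that
$$|\langle v,w_h\rangle|\le r^{1/10}|v|+r^{3/4}\quad\text{whenever }|v|\le r^{1/4}\text{ and }h\exp v\in Z.$$
Then $\tilde\m(Z)\ll\exp(-c\sqrt{|\log r|})$, with constants depending only on $\G$ and $\cK$.
\end{lem}

\begin{proof}
Let $\Omega_0$ be the compact part of $\operatorname{supp}\m$ outside the cusp neighborhoods. By Zariski density, $\Lambda$ lies in no proper sphere. So for $x\in\Omega_0$, the set $\{v\in\fn^\pm:x\exp v\in\operatorname{supp}\m\}$ spans $\fn^\pm$. Its element corresponding to a given limit point varies continuously with $x$. By compactness, for each linear functional of norm one on $\fn^\pm$, this set contains a vector of length $O(1)$ on which the functional has absolute value $\gg1$.

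Put $W=\sqrt{|\log r|}$, $s_i=W^2/4+iW$ and $J_i=[s_i+W/4,s_i+3W/4]$ for $0\le i\le W/4-1$. Let $Z'$ be the set of $h\in Z\cap\operatorname{supp}\tilde\m$ whose orbit in $X$ meets $\Omega_0$ during each of the intervals $\pm J_i$. An orbit that stays in a cusp neighborhood during such an interval has depth at least $W/4-1$ at the midpoint. So $\tilde\m(Z\setminus Z')\ll e^{-cW}$, by invariance of $\m$ and Proposition \ref{cusp}. Let $U_i$ be the $e^{-s_i}$-neighborhood of $Z'$.

Fix $i$ and $h\in Z'$. The functional $\langle\cdot,w_h\rangle$ has norm $\gg1$ on one of $\fn^+$, $\fn^-$ and $\operatorname{Lie}(AM)$. In the case of $\fn^\pm$, choose $s\in J_i$ with $\G ha_{\pm s}\in\Omega_0$, apply the first paragraph there, and flow back. We obtain $v$ with
$$|v|\ll e^{-s},\qquad|\langle v,w_h\rangle|\gg e^{-s},\qquad h\exp v\in\operatorname{supp}\tilde\m.$$
In the third case such a $v$ exists for every $s\in J_i$, since the support is $AM$-invariant.

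As $r^{1/2}\le e^{-s}\le r^{1/4}e^{-W/4}$, the hypothesis shows that a ball of radius $\gg e^{-s}$ about $h\exp v$ misses $Z$. The concentric ball of half that radius misses $U_{i+1}$. Thus there is a ball $O_h\subset U_i$ about $h$, of radius $\asymp e^{-s}$, containing a ball of comparable radius which is centered in $\operatorname{supp}\tilde\m$ and misses $U_{i+1}$.

By \eqref{bms} and \eqref{shadow}, $\tilde\m$ is doubling near $\cK$, so $\tilde\m(5O_h)\ll\tilde\m(O_h\setminus U_{i+1})$. The balls $O_h$ cover $U_{i+1}$, and Vitali's lemma gives $\tilde\m(U_{i+1})\ll\tilde\m(U_i\setminus U_{i+1})$. Hence $\tilde\m(U_i)$ decreases geometrically in $i$, and $\tilde\m(Z')\ll e^{-cW}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Write $\e=\e(t)$ and $B=B_t$. Fix a lift of the point or the closed geodesic to $G/M$, with endpoints $\xi^\pm$. Let $f(h)$ be the squared distance from $hM$ to this lift, and let $\tilde f(h)=\min_{|s|\le1/2}f(ha_s)$. Then $B$ and $\tilde B$ are the images of $\{f<\e^2\}\cap\cK$ and $\{\tilde f<\e^2\}\cap\cK$, for a fixed large compact set $\cK$. By \eqref{bms} and \eqref{shadow}, as in \cite[\S5]{KO},
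$$\m(\tilde B)\asymp\nu_o(B(\xi^+,\e))\,\nu_o(B(\xi^-,\e)),\qquad|\log\m(B)|\asymp|\log\m(\tilde B)|\asymp|\log\e|.$$

\emph{Thin boundary.} Near its zero set, $f$ is smooth, $|\nabla f|\asymp\sqrt f$, and $\partial_s^2f(ha_s)\gg f(ha_s)$. For a point, the last bound holds because the Hessian is positive definite. For a geodesic $g_0AM$, write $h=g_0l\exp(v^++v^-)$ with $l\in AM$ and $v^\pm\in\fn^\pm$. Then $f$ is a smooth function of $(v^+,v^-)$ with a nondegenerate minimum at $0$. The flow multiplies $v^\pm$ by $e^{\pm s}$, and the bound follows.

Let $\tilde f(h)=f(ha_{s_0})\asymp\e^2$ with $|s_0|\le1/2$. By the above, $f(ha_s)-\tilde f(h)\gg\e^2(s-s_0)^2$ for $|s|\le1/2$. Let $w$ be the gradient at $0$ of $v\mapsto f(h\exp(v)a_{s_0})$, so that $|w|\asymp\e$. Then
$$f(h\exp(v)a_s)=f(ha_s)+\langle v,w\rangle+O(|v||s-s_0|+|v|^2).$$
Minimizing over $s$ gives $\tilde f(h\exp v)=\tilde f(h)+\langle v,w\rangle+O(|v|^2/\e^2)$.

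With $r=\exp(-|\log\m(\tilde B)|^3)$, the set $Z=\{h\in\cK:|\tilde f(h)-\e^2|\le r\}$ therefore satisfies the hypothesis of Lemma \ref{flat}. Its image contains $\partial_r\tilde B$, because $\tilde f^{1/2}$ is Lipschitz. So $\m(\partial_r\tilde B)\ll\m(\tilde B)^2$. The same argument with $f$ treats $B$.

\emph{The hitting rate.} The set $\tilde B$ lies in the image of $U=\{h\in\cK:h^\pm\in B(\xi^\pm,C\e)\}$. For an integer $k\ge0$, let $\G_k$ be the set of $\gamma\in\G$ with $Ua_k\cap\gamma U\ne\emptyset$. If $ha_k=\gamma h'$ with $h,h'\in U$, then $\gamma\xi^+=ha_kh'^{-1}\xi^+$ is within $O(\e e^{-k})$ of $h^+$. Also, for any $\xi\in B(\gamma\xi^+,e^{-k})$, the point $\gamma o$ is within bounded distance of $\xi_k$.

It follows that, with $\rho=\min\{\e,e^{-k}\}$, the balls $B(\gamma\xi^+,\rho)$, $\gamma\in\G_k$, have bounded overlap and lie in $B(\xi^+,O(\e))$. By \eqref{shadow},
$$\m(\tilde B\cap\tilde Ba_{-k})\ll\nu_o(B(\xi^-,\e))\sum_{\gamma\in\G_k}\nu_o(B(\gamma\xi^+,\e e^{-k}))\ll\max\{\e,e^{-k}\}^\sigma\,\m(\tilde B).$$
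For $k\ge C'|\log\e|$, outer regularity and \eqref{mix} give the bound $O(\m(\tilde B)^2)$ instead. Thus $\sum_{0\le k<\sqrt t}\m(\tilde B\cap\tilde Ba_{-k})\ll\m(\tilde B)+\sqrt t\,\m(\tilde B)^2$. By the Cauchy--Schwarz inequality,
$$\sqrt t\,\lambda_t\ge\m\Big(\bigcup_{0\le k\le\sqrt t-1}\tilde Ba_{-k}\Big)\gg\min\{1,\sqrt t\,\m(\tilde B)\}.$$
The opposite bound follows from \eqref{conc} and $\lambda_t\le t^{-1/2}$.
\end{proof}

\end{document}
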